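\documentclass[aps,fleqn,preprint]{revtex4-1}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bo}{\mathbf{o}}

\begin{document}

\title{Rigorous bounds on the hard-sphere entropy from the integral equation method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Percus-Yevick (PY) solution of the Ornstein-Zernike equation is shown to bound the thermodynamics of the exact hard-sphere system. The reason is that the function neglected in the PY closure is positive definite. At packing fraction $\eta\le0.3$ the exact insertion probability is proved to be at most $(1-\eta)^4/(1+2\eta)^2$, and related inequalities connect the exact pressure and chemical potential at every density. They give a closed-form upper bound on the excess entropy for all reduced densities up to 0.9. A lower bound is obtained for $\eta<1/4$. Both bounds are exact through the third virial coefficient, and neither assumes a closure, a convergent expansion or the absence of a phase transition.
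\end{abstract}

\maketitle

\section{Introduction}

The Ornstein-Zernike (OZ) equation gives the structure and thermodynamics of a liquid at little cost, once an approximate closure has been chosen \cite{Hansen}. Munkhbaatar \emph{et al.} \cite{Source} used the Percus-Yevick (PY) \cite{PY} and Martynov-Sarkisov (MS) \cite{MS} closures to compute the pressure and chemical potential of hard spheres, and from them the excess entropy, at reduced densities 0.1 to 0.9. Other estimates come from hybrid or thermodynamically consistent closures \cite{Zhou,Tsednee}, from mixing thermodynamic routes \cite{Santos}, and from approximate functionals of the structure factor \cite{Ariel}. Such estimates are tested against simulations or the Carnahan-Starling (CS) equation \cite{CS}. The theories themselves give neither the size nor the sign of their error. Rigorous work provides inclusion-exclusion and related inequalities \cite{Lieb,Penrose,Stucki}, whose explicit forms are useful at low density, and a range of activities in which the pressure is analytic \cite{Gobel}.

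The aim of this paper is to make the route of Ref.~\cite{Source}, from pressure and chemical potential to entropy, give statements about the exact system. We prove that certain combinations of the exact pressure and activity can never fall below their PY values, and we integrate these inequalities. At reduced density 0.1, for example, the excess entropy per particle is proved to lie between $-0.2266$ and $-0.2227$. We know of no earlier proof that the PY solution bounds the thermodynamics of three-dimensional hard spheres over an explicit range of densities.

Several ingredients are known. We start from the Georgii-Nguyen-Zessin identity \cite{GNZ}, and the variance of the variable $\xi$ below appears in spatial statistics \cite{Baddeley}. Lower bounds on fluctuations in Gibbs states go back to Ginibre \cite{Ginibre}, and have been derived from that identity in Refs.~\cite{Dereudre,Frommer}. Combining exact identities with positivity is the idea of the bootstrap for lattice models \cite{Cho}. The new step is the comparison with the PY solution, in which all unknown correlations cancel.

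Section II contains the theory and the proofs. Section III compares the bounds with earlier results, and Section IV concludes.

\section{Theory}

\subsection{The Ornstein-Zernike equation}

The sphere diameter is 1, the density is $\rho$, and $\eta=\pi\rho/6$. We write $\chi$ for the indicator of $r<1$, a star for convolution, a hat for the Fourier transform, and $(a,b)=\int ab\,d\br$.

Consider an infinite-volume Gibbs state of activity $z$, invariant under translations and rotations. For a configuration $X$ of centers, let $I_{\br}=1$ if no center is at distance less than 1 from $\br$, and $I_{\br}=0$ otherwise. Gibbs states satisfy \cite{GNZ}
\begin{equation}\label{gnz}
\Big\langle\sum_{\br\in X}\Phi(\br,X\setminus\br)\Big\rangle=z\int\langle I_{\br}\,\Phi(\br,X)\rangle\,d\br
\end{equation}
for all measurable $\Phi\ge0$. Hence $\rho=z\langle I_0\rangle$, and the radial distribution function is $g=(1-\chi)y$, where
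\begin{equation}
y(r)=(z/\rho)^2\langle I_0I_{\br}\rangle,\qquad y(0)=z/\rho .
\end{equation}
The cavity function $y$ is bounded. It is also continuous, because $\langle|I_{\br}-I_{\br'}|\rangle$ is at most $\rho$ times the volume of the symmetric difference of the unit balls at $\br$ and $\br'$.

With $h=g-1$, the OZ equation is $h=c+\rho\,c*h$, and $\gamma=h-c$. Define
\begin{equation}
S=\delta+\rho h,\qquad m=\delta+\rho\chi y,\qquad d=y-1-\gamma=c+\chi y .
\end{equation}
The PY closure sets $d=0$, which is the same as $S*m=\delta$.

A subscript 0 on a correlation function denotes the PY solution at a reference density $\rho_0$, which may differ from $\rho$. We use the following classical facts \cite{Wertheim}. For $0<\eta_0<1$ there is a solution with continuous $y_0$, with $g_0=(1-\chi)y_0$, and with $\hat S_0=1/\hat m_0$ positive and bounded. In terms of $x=\eta_0/(1-\eta_0)$, for $r\le1$,
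\begin{equation}\label{py}
\frac{y_0(r)}{1+x}=1+\tfrac32x+\tfrac92x(1+2x)(1-r)+x(1+3x)^2\big(1-\tfrac32r+\tfrac12r^3\big).
\end{equation}
Its transform gives
\begin{equation}\label{m0}
\hat m_0=1+4x(2+3x)\phi+9x^2(1+2x)\tau+x^2(1+3x)^2\nu ,
\end{equation}
where
\begin{equation*}
j(k)=\frac{\sin k}{k},\quad \phi(k)=\frac{3(\sin k-k\cos k)}{k^3},\quad
\tau(k)=j(\tfrac k2)\phi(\tfrac k2),\quad \nu(k)=\phi(\tfrac k2)^2 .
\end{equation*}
Since $\hat m_0-1=O(k^{-2})$, the function $K=S_0*S_0-\delta$ is square integrable.

\begin{theorem}\label{t1}
The following hold at any density.

(a) If $h$ is integrable, then $\hat S\ge1/\hat m>0$ and $\hat d\ge0$.

(b) With no assumption on $h$, let $0<\eta_0<1$ and $\Delta=\rho y-\rho_0y_0$. Then
\begin{equation}\label{E}
E=\Delta+K*(\chi\Delta)-(\rho-\rho_0)
\end{equation}
is a continuous positive definite function.
\end{theorem}

\begin{proof}
For real, bounded $a,b$ of compact support, put $n(a)=\sum_{\br\in X}a(\br)$ and $\omega(a)=z\int a(\br)I_{\br}\,d\br$. Both have mean $\rho\int a$. By Eq.~(\ref{gnz}),
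\begin{align*}
&\langle n(a)n(b)\rangle=\rho(a,b)+\rho^2(a,g*b),\\
&\langle\omega(a)n(b)\rangle=\rho^2(a,g*b),\qquad
\langle\omega(a)\omega(b)\rangle=\rho^2(a,y*b).
\end{align*}
Thus $\xi=n-\omega$ has mean zero, $\langle\xi(a)n(b)\rangle=\rho(a,b)$ and $\langle\xi(a)^2\rangle=\rho(a,m*a)$. The variance of $\xi(a)-n(b)$ is nonnegative, so
\begin{equation}\label{pos}
(a,m*a)-2(a,b)+(b,S*b)\ge0 .
\end{equation}
As $\hat m$ is bounded, this extends to all $a\in L^2$.

(a) Here $\hat S$ is bounded and continuous, so $b\in L^2$ is also allowed. Take $a=\theta b$ and concentrate $\hat b$ near $\pm\mathbf k$. Then $\theta^2\hat m-2\theta+\hat S\ge0$ for all real $\theta$, which gives $\hat S\ge1/\hat m>0$. The OZ equation reads $\rho\hat c=1-1/\hat S$, so $\rho\hat d=\hat m-1/\hat S\ge0$.

(b) Take $a=S_0*b$. Since $S_0*m_0=\delta$, the kernel of the quadratic form (\ref{pos}) in $b$ is
\begin{equation*}
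S_0*S_0*m-2S_0+S=S_0*S_0*(m-m_0)+(S-S_0).
\end{equation*}
Now $m-m_0=\chi\Delta$ and $S-S_0=(1-\chi)\Delta-(\rho-\rho_0)$, so this kernel is $E$. It is continuous because $\Delta$ is continuous and $K$ and $\chi\Delta$ are in $L^2$.
\end{proof}

\subsection{Thermodynamic quantities}

Let $s=S^e/Nk_{\rm B}$ be the exact excess entropy per particle, and put $f=-s$. We use the standard theory of the thermodynamic limit \cite{Ruelle}. If $\Xi$ is the grand partition function of a cube of volume $V$, with free or periodic boundaries, then $V^{-1}\ln\Xi\to\beta p(z)$, and
\begin{equation}\label{leg}
\rho(\ln\rho-1+f)=\sup_{z>0}\,[\rho\ln z-\beta p(z)] .
\end{equation}
This function of $\rho$ is convex. Below close packing, $f$ is therefore locally Lipschitz, and differentiable except at countably many points. Also $f(0^+)=0$. Where $f'=df/d\eta$ exists, $Z=\beta p/\rho$ and $\mu=\beta\mu^e=\ln(z/\rho)$ obey
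\begin{equation}\label{thermo}
Z=1+\eta f',\qquad \mu=f+\eta f' .
\end{equation}
Their difference gives the relation $s=Z-1-\mu$ used in Ref.~\cite{Source}.

\subsubsection{Virial equation of state}

We need only a one-sided form of the virial equation.

\begin{lemma}\label{l1}
If $p$ is differentiable at $z$, there is an invariant Gibbs state with $\rho=z\beta p'(z)$ and $4\eta y(1)\le Z-1$.
\end{lemma}

\begin{proof}
In a periodic cube, rescaling the coordinates gives the usual identity
\begin{equation*}
\partial_V\ln\Xi=\rho_V+\tfrac{2\pi}{3}\rho_V^2\,y_V(1),
\end{equation*}
with the contact value averaged over directions. Since $V^{-1}\ln\Xi\to\beta p$, there is a sequence $V\to\infty$ along which $\limsup\partial_V\ln\Xi\le\beta p$. Convexity in $\ln z$ gives $\rho_V\to z\beta p'(z)$. The $n$-point densities are bounded by $z^n$, so a subsequence of the states converges on bounded local observables to a translation-invariant Gibbs state \cite{Ruelle}. In particular $y_V\to y$ pointwise and boundedly. Averaging the limit over rotations completes the proof.
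\end{proof}

\subsubsection{Excess chemical potential}

Define the PY quantity
\begin{equation}
G_\kappa(\eta)=\eta\left[\frac{(1+2\eta)^2}{(1-\eta)^4}+\kappa\,\frac{1+\eta/2}{(1-\eta)^2}\right],
\end{equation}
so that $G_\kappa(\eta_0)=\eta_0[y_0(0)+\kappa y_0(1)]$.

\begin{theorem}\label{t2}
Suppose that (i) $\kappa=0$ and $0<\eta_0\le3/10$, or (ii) $\kappa=4$ and $0<\eta_0\le1/5$, or (iii) $\kappa=2$ and $\eta_0=2/7$. Then, at every $\eta$ below close packing, the exact system satisfies
\begin{equation}\label{main}
\eta e^{\mu}+\frac\kappa4(Z-1)\ \ge\ G_\kappa(\eta_0)+G_\kappa'(\eta_0)(\eta-\eta_0).
\end{equation}
In particular, the choice $\eta_0=\eta$ gives
\begin{align}
&e^{-\mu}\le\frac{(1-\eta)^4}{(1+2\eta)^2}&&(\eta\le3/10),\label{ins}\\
&Z+\eta e^\mu\ge\frac{1+2\eta+3\eta^2}{(1-\eta)^2}+\frac{\eta(1+2\eta)^2}{(1-\eta)^4}&&(\eta\le1/5).\label{zmu}
\end{align}
\end{theorem}

We shall integrate $E$ against a measure $M$ chosen so that only $\Delta(0)$ and $\Delta(1)$ survive. Restore the diameter $\sigma$ in the PY solution and define, at $\sigma=1$,
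\begin{equation}\label{M}
M=(1+\rho_0\partial_{\rho_0})m_0+\frac{\kappa}{12x(2+3x)}\,\partial_\sigma m_0 .
\end{equation}
On Eq.~(\ref{m0}) these derivatives act as $\rho_0\partial_{\rho_0}=x(1+x)\partial_x$ and $\partial_\sigma=3x(1+x)\partial_x+k\partial_k$. Using $k\phi'=3(j-\phi)$, $k\tau'=4(\phi-\tau)$ and $k\nu'=6(\tau-\nu)$, we find
\begin{equation}\label{Mhat}
\hat M=1+\kappa j+4a_1\phi+a_2\tau+a_3\nu ,
\end{equation}
where
\begin{align*}
a_1&=(4+\kappa)x+11x^2+6x^3,\\
a_2&=\kappa x+(27+6\kappa)x^2+90x^3+54x^4,\\
a_3&=(3+\kappa)x^2+(26+3\kappa)x^3+63x^4+36x^5 .
\end{align*}
Put $\Lambda=x(1+x)(1+3x)^2$. Then $G_\kappa(\eta_0)=\Lambda+\kappa x(1+\frac32x)$, and applying $(1+x)^2\partial_x$ shows that $G_\kappa'(\eta_0)=\hat M(0)$.

\begin{lemma}\label{l2}
In cases (i)--(iii), $\hat M(k)\ge0$ for all $k$.
\end{lemma}

\begin{proof}
Put $q=k/2$, $t=q^2/3$, $u=j(q)$ and $w=\phi(q)$, so that $\cos q=u-tw$. Then
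\begin{equation*}
1=(u-tw)^2+3tu^2,\qquad j(k)=u(u-tw),\qquad 4\phi(k)=3u^2+w(u-tw),
\end{equation*}
while $\tau=uw$ and $\nu=w^2$. Hence
\begin{equation}\label{form}
\hat M=(1+\kappa+3t+3a_1)u^2+[a_1+a_2-(2+\kappa)t]\,uw+(t^2-a_1t+a_3)w^2 .
\end{equation}
We split the range of $q$ at the value $q_1<\pi$ listed in Table~\ref{tab1}.

\emph{The range $q\ge q_1$.} The determinant of the quadratic form (\ref{form}) in $(u,w)$ expands to
\begin{equation*}
D_1=3t^3-12x(1+x)\Lambda t-(\Lambda+\kappa t/2)^2 .
\end{equation*}
The ratio $D_1/t^3$ increases with $t$ and decreases with $x$. Table~\ref{tab1} therefore gives $D_1>0$, and so $\hat M\ge0$.

\begin{table}[h]
\caption{Values used in Lemma~\ref{l2}. $D_1$ is evaluated at $q_1$ and the largest $x$ of the row.}\label{tab1}
\begin{tabular}{c@{\qquad}c@{\qquad}c@{\qquad}c@{\qquad}c}
\hline\hline
$\kappa$ & $x$ & $q_1$ & $D_1$ & $R(q_1)$\\
\hline
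0 & $(0,3/7]$ & 3.0 & $>0.26$ & $>0.13$\\
4 & $(0,1/6]$ & 2.4 & $>0.97$ & $>0.53$\\
4 & $[1/6,1/4]$ & 2.7 & $>0.48$ & $>0.36$\\
2 & $2/5$ & 3.1 & $>5.2$ & $>0.042$\\
\hline\hline
\end{tabular}
\end{table}

\emph{The range $q\le q_1$.} Here $w>0$, and the ratio $R=u/w$ satisfies
\begin{equation*}
\frac1R=\frac{1-q\cot q}{t}=\sum_{n\ge1}\frac{6}{n^2\pi^2-q^2}.
\end{equation*}
Thus $R(q_1)\le R\le1$. For fixed $R$, the expression for $\hat M/w^2$ is a monic quadratic in $t$ with discriminant
\begin{equation*}
D_2=a_1^2-4a_3+(2\kappa a_1-4a_2)R+(\kappa^2-18a_1)R^2-6(2+\kappa)R^3+9R^4,
\end{equation*}
in which
\begin{equation*}
a_1^2-4a_3=(2+\kappa)^2x^2+(10\kappa-16)x^3+(12\kappa-83)x^4-12x^5+36x^6 .
\end{equation*}
It suffices to show that $D_2<0$. In case (i), $D_2\le4x^2-108x^2R<0$. In case (iii), $D_2\le1.34-38R<0$.

In case (ii) we have $R>1/3$ and $x\le1/4$. The terms of degree at least three in $x$ then have a negative sum, and
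\begin{equation*}
D_2\le R^2(16-36R+9R^2)-48xR(3R-1)-x^2(198R^2+116R-36).
\end{equation*}
The last two terms are negative and decrease with $x$. If $x\le1/6$, then $R>0.53$ and the first term is negative too. If $x\ge1/6$, replacing $x$ by $1/6$ gives
\begin{equation*}
D_2/R^2\le R^{-2}+\tfrac{43}{9}R^{-1}-\tfrac{27}{2}-36R+9R^2 .
\end{equation*}
The right side decreases on $(0,1]$ and is negative at $R=0.36$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
By Eq.~(\ref{Mhat}), $M=\delta+\kappa\Omega+M_{\rm reg}$. Here $\Omega$ is the uniform probability measure on the unit sphere, and $M_{\rm reg}$ is a bounded function supported in the unit ball.

The derivatives of $\hat S_0=1/\hat m_0$ with respect to $\rho_0$ and $\sigma$ are bounded in $k$, locally uniformly in these parameters. Hence $\partial S_0=-S_0*S_0*\partial m_0$ as distributions, and
\begin{equation*}
M+K*M=S_0*S_0*M=(1-\rho_0\partial_{\rho_0})S_0-\frac{\kappa}{12x(2+3x)}\,\partial_\sigma S_0 .
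\end{equation*}
The core condition says that $S_0=\delta-\rho_0$ on $r<\sigma$. The right side therefore equals $\delta$ on $r<1$, so $M_{\rm reg}+K*M=0$ almost everywhere in the ball. Equation~(\ref{E}) now gives
\begin{align*}
\int E\,dM&=\int\Delta\,dM+(\chi\Delta,K*M)-(\rho-\rho_0)\hat M(0)\\
&=\Delta(0)+\kappa\Delta(1)-(\rho-\rho_0)G_\kappa'(\eta_0).
\end{align*}
By Theorem~\ref{t1}(b) and Bochner's theorem, $E$ is the Fourier transform of a finite positive measure. Lemma~\ref{l2} then implies $\int E\,dM\ge0$. Multiply by $\pi/6$, and use $y(0)=e^\mu$ and Lemma~\ref{l1}. This proves Eq.~(\ref{main}) whenever $p$ is differentiable at $z$.

Any other $z$ is a decreasing limit of such activities, so Eq.~(\ref{main}) holds at the largest density that coexists at $z$. At fixed $z$ its left side, $\pi z/6+\frac\kappa4(\beta p/\rho-1)$, does not increase with $\rho$, while its right side increases. It therefore holds at all the coexisting densities.
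\end{proof}

\subsubsection{Excess entropy}

By Eq.~(\ref{thermo}), Theorem~\ref{t2} is a first-order differential inequality for the entropy alone.

\begin{theorem}\label{t3}
For $0<\eta\le0.475$, which includes all $\rho\le0.9$, we have $s\le-f_*(\eta)<-4\eta$, where
\begin{equation}\label{upper}
f_*(\eta)=
\begin{cases}
4\eta+5\eta^2-\eta^3-38\eta^4, & \eta\le0.2,\\
0.1112+4.1\,\eta, & 0.2\le\eta\le0.3,\\
1.3412+1.23\ln(\eta/0.3), & 0.3\le\eta\le0.475 .
\end{cases}
\end{equation}
\end{theorem}

\begin{proof}
The left side of Eq.~(\ref{main}) is $L_\kappa[f]=\eta e^{f+\eta f'}+\kappa\eta f'/4$, which increases strictly with both $f$ and $f'$. Call the right side $T$. We show below that at each $\eta$ some allowed pair $(\kappa,\eta_0)$ gives $L_\kappa[f_*]\le T$. It follows that $f'>f_*'$ almost everywhere on the set where $f<f_*$. Since $f-f_*$ is locally Lipschitz and tends to zero at $\eta=0$, that set is empty.

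For $\eta\le0.2$ take $\kappa=4$ and $\eta_0=\eta$. The Taylor coefficients of $G_4/\eta$ are positive and begin with $5,18,46,98,183,310$. Hence
\begin{equation*}
G_4/\eta-f_*'\ge Q=1+8\eta+49\eta^2+250\eta^3+183\eta^4+310\eta^5 .
\end{equation*}
We need $\ln Q\ge\mu_*$, where $\mu_*=(\eta f_*)'=8\eta+15\eta^2-4\eta^3-190\eta^4$. Both sides vanish at $\eta=0$, and
\begin{equation*}
(Q'-\mu_*'Q)/\eta\ge4+130\eta-1882\eta^2-746\eta^3+32270\eta^4+182896\eta^5 .
\end{equation*}
The arithmetic-geometric mean inequality gives $4+32270\eta^4\ge718\eta^2$. With $130\eta$ split into three equal parts, it also gives $130\eta+182896\eta^5\ge1396\eta^2$. The negative terms total at most $2032\eta^2$ in size. Thus $(\ln Q)'\ge\mu_*'$, as required.

For $\eta\ge0.2$ we use
\begin{align*}
T&=23.2421875\,\eta-2.31640625&&(\kappa=4,\ \eta_0=1/5),\\
T&=40.18784\,\eta-7.49184&&(\kappa=2,\ \eta_0=2/7).
\end{align*}
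On each interval of Table~\ref{tab2}, $L_\kappa[f_*]$ is convex in $\eta$ and $T$ is affine. The endpoint comparisons in the table therefore suffice.

Finally, $f_*>4\eta$ is immediate on the first two pieces of Eq.~(\ref{upper}). On the third it follows from concavity and $f_*(0.475)>1.906$.
\end{proof}

\begin{table}[h]
\caption{$L_\kappa[f_*]$ (rounded up) and $T$ (rounded down) at the ends of each interval.}\label{tab2}
\begin{tabular}{c@{\qquad}c@{\qquad}c@{\qquad}c}
\hline\hline
Interval & $\kappa$ & Left end & Right end\\
\hline
$[0.2,\,0.275]$ & 4 & $1.98<2.33$ & $4.06<4.07$\\
$[0.275,\,0.3]$ & 2 & $3.50<3.55$ & $4.54<4.56$\\
$[0.3,\,0.475]$ & 2 & $4.54<4.56$ & $11.56<11.59$\\
\hline\hline
\end{tabular}
\end{table}

For the opposite bound we use the Gibbs variational principle, with sequential adsorption in order of height as the trial state.

\begin{theorem}\label{t4}
Let $\ell>0$ and $\varepsilon=\frac3{16}\ell e^{-2\ell}(1-e^{-\ell})$. Then
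\begin{equation}\label{lower}
s\ge\ln\frac{4\eta}{\ell}\qquad\text{whenever}\qquad 4\eta\le\frac{\ell(1+\varepsilon)}{1+\ell}.
\end{equation}
\end{theorem}

\begin{proof}
Let $H_{\bo}$ be the lower half of the open unit ball centered at $\bo$, with volume $v=2\pi/3$. Place Poisson proposals of intensity $\lambda=\ell/v$ in a cube of volume $V$. Examine them from the bottom up, and accept a proposal $\br$ if $H_{\br}$ contains no accepted point.

Let $N$ be the number accepted, $N_{\bo}$ the number accepted in $H_{\bo}$, and $A$ the volume of the part of the cube where $N_{\bo}=0$. Points are accepted at rate $\lambda$ exactly on this part. Hence $\langle N\rangle=\lambda\langle A\rangle$, and the packing has probability density $\lambda^Ne^{-\lambda A}$ with respect to $d\br_1\cdots d\br_N/N!$. Jensen's inequality gives
\begin{equation}\label{jensen}
\ln\Xi\ge\langle N\ln(z/\lambda)+\lambda A\rangle=\langle N\rangle\,[1+\ln(z/\lambda)] .
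\end{equation}

To bound $\langle N\rangle$, take $\bo$ at distance more than 2 from the boundary. For $\br\in H_{\bo}$, let $C_{\br}$ be the set of points of $H_{\bo}$ that are higher than $\br$ and at distance at least 1 from it. The triangle integral $(\chi,\chi*\chi)$ equals $5\pi^2/6$, and by symmetry a given vertex is the highest in one third of it. Therefore
\begin{equation*}
\int_{H_{\bo}}|C_{\br}|\,d\br=\tfrac12\big(v^2-\tfrac{5\pi^2}{18}\big)=\tfrac3{16}v^2 .
\end{equation*}
Suppose that $\br\in H_{\bo}$ is a proposal, that $\br'$ is the lowest proposal in $C_{\br}$, and that $H_{\br}\cup H_{\br'}$ contains no proposal. Then both points are accepted, and $\br$ is not the highest accepted point of $H_{\bo}$. There are at most $(N_{\bo}-1)_+$ such points $\br$. Using $|H_{\br}\cup H_{\br'}|\le2v$ and integrating over $\br'$, we get
\begin{equation*}
\langle(N_{\bo}-1)_+\rangle\ge\lambda e^{-2\ell}\int_{H_{\bo}}\big(1-e^{-\lambda|C_{\br}|}\big)d\br\ge\varepsilon .
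\end{equation*}
The last step uses $1-e^{-\lambda|C_{\br}|}\ge(1-e^{-\ell})|C_{\br}|/v$, which holds by concavity.

The indicator of $N_{\bo}=0$ equals $1-N_{\bo}+(N_{\bo}-1)_+$. Integration over $\bo$ gives $\langle A\rangle\ge(1+\varepsilon)V-v\langle N\rangle-o(V)$. Since $4\eta=v\rho$, the condition in Eq.~(\ref{lower}) implies $\liminf\langle N\rangle/V\ge\rho$. Thus $\beta p\ge\rho[1+\ln(z/\lambda)]$ for every $z$: this follows from Eq.~(\ref{jensen}) if the bracket is positive, and from $p\ge0$ otherwise. Equation~(\ref{leg}) then gives $f\le\ln(\lambda/\rho)=\ln(\ell/4\eta)$.
\end{proof}

\section{Results and discussion}

Table~\ref{tab3} lists the bounds at the nine densities of Ref.~\cite{Source}. They are evaluations of Eqs.~(\ref{upper}) and (\ref{lower}), rounded outward. The first three lower bounds use $\ell=0.2627$, $0.702$ and $1.65$. The fourth uses $\ell=4\eta/(1-4\eta)$, which gives the elementary bound $s\ge\ln(1-4\eta)$ for all $\eta<1/4$.

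\begin{table}[h]
\caption{Proved bounds on $S^e/Nk_{\rm B}$, with the MS estimates of Ref.~\cite{Source} and the CS formula $-\eta(4-3\eta)/(1-\eta)^2$.}\label{tab3}
\begin{tabular}{c@{\qquad}c@{\qquad}c@{\qquad}c@{\qquad}c}
\hline\hline
$\rho\sigma^3$ & Lower bound & Upper bound & MS & CS\\
\hline
0.1 & $-0.2266$ & $-0.2227$ & $-0.22$ & $-0.2241$\\
0.2 & $-0.517$ & $-0.467$ & $-0.48$ & $-0.482$\\
0.3 & $-0.966$ & $-0.724$ & $-0.77$ & $-0.780$\\
0.4 & $-1.819$ & $-0.969$ & $-1.12$ & $-1.130$\\
0.5 & & $-1.184$ & $-1.53$ & $-1.544$\\
0.6 & & $-1.397$ & $-2.04$ & $-2.042$\\
0.7 & & $-1.587$ & $-2.71$ & $-2.649$\\
0.8 & & $-1.751$ & $-3.60$ & $-3.403$\\
0.9 & & $-1.896$ & $-4.87$ & $-4.359$\\
\hline\hline
\end{tabular}
\end{table}

With equality in the condition of Eq.~(\ref{lower}), we have $4\eta/\ell=1-4\eta+3\eta^2+O(\eta^3)$. Both bounds therefore equal $-4\eta-5\eta^2+O(\eta^3)$. They reproduce the exact second and third virial coefficients, as the PY approximation itself does.

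For comparison, the first two inclusion-exclusion inequalities \cite{Lieb,Penrose}, together with $g\le z/\rho$, give
\begin{equation*}
1-8\eta\le e^{-\mu}\le1-8\eta+17\eta^2e^{\mu}.
\end{equation*}
The left inequality integrates to $s\ge-0.247$ at $\rho=0.1$ and $s\ge-0.648$ at $\rho=0.2$, and says nothing beyond $\rho=0.24$. The right inequality is satisfied at every density by any insertion probability $e^{-\mu}\le17/33$, so it can never force $\mu$ above $0.67$. In contrast, Eq.~(\ref{ins}) gives $e^{-\mu}<0.094$, or $\mu>2.36$, at $\eta=0.3$.

The upper bound differs from the CS entropy by about 0.6\%, 3\% and 7\% at $\rho=0.1$, 0.2 and 0.3. The difference grows to 56\% at $\rho=0.9$. As numerical estimates, the closure values of Refs.~\cite{Source,Zhou} thus remain much closer to the accepted data in the dense fluid, where we also have no new lower bound. The advantage of the present values is that they are proved.

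The PY functions satisfy Eq.~(\ref{pos}) and give equality in Eqs.~(\ref{ins}) and (\ref{zmu}) when $e^\mu$ and $Z$ are read from $y_0(0)$ and $y_0(1)$. These two inequalities therefore cannot be improved from Eq.~(\ref{pos}) alone. Theorem~\ref{t1}(a) also supplies a test for other closures: the function $y-1-\gamma$ that they produce should have a nonnegative Fourier transform.

\section{Conclusion}

The PY closure is the equality case of a variance inequality that holds in every homogeneous and isotropic Gibbs state of hard spheres. Derivatives of the PY solution with respect to density and diameter turn this fact into explicit inequalities for the exact chemical potential and pressure. They yield a closed-form upper bound on the excess entropy over the whole range $\rho\sigma^3\le0.9$, and a sequential trial state gives a lower bound that matches it through the third virial coefficient. Closing the gap at high density will require information beyond the two-point positivity used here.

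\begin{thebibliography}{99}
\bibitem{Hansen} J.-P. Hansen and I. R. McDonald, \emph{Theory of Simple Liquids}, 3rd ed. (Academic Press, 2006).
\bibitem{Source} P. Munkhbaatar, B. Tsednee, T. Tsednee and T. Khinayat, arXiv:2306.05953 (2023).
\bibitem{PY} J. K. Percus and G. J. Yevick, Phys. Rev. \textbf{110}, 1 (1958).
\bibitem{MS} G. A. Martynov and G. N. Sarkisov, Mol. Phys. \textbf{49}, 1495 (1983).
\bibitem{Zhou} S. Zhou, Chem. Phys. \textbf{330}, 478 (2006).
\bibitem{Tsednee} T. Tsednee and T. Luchko, Phys. Rev. E \textbf{99}, 032130 (2019).
\bibitem{Santos} A. Santos, Phys. Rev. Lett. \textbf{109}, 120601 (2012).
\bibitem{Ariel} G. Ariel and H. Diamant, \emph{Inferring entropy from structure}, arXiv:2004.10588 (2020).
\bibitem{CS} N. F. Carnahan and K. E. Starling, J. Chem. Phys. \textbf{51}, 635 (1969).
\bibitem{Lieb} E. H. Lieb, J. Math. Phys. \textbf{4}, 671 (1963).
\bibitem{Penrose} O. Penrose, J. Math. Phys. \textbf{4}, 1488 (1963).
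\bibitem{Stucki} K. Stucki and D. Schuhmacher, \emph{Bounds for the probability generating functional of a Gibbs point process}, arXiv:1210.4177 (2012).
\bibitem{Gobel} A. G\"obel, M. Jenssen, M. Michelen, M. Pappik, W. Perkins and L. Schiller, \emph{Uniqueness, analyticity and mixing for Gibbs point processes via spectral gaps}, arXiv:2606.28009 (2026).
\bibitem{GNZ} H.-O. Georgii, Commun. Math. Phys. \textbf{48}, 31 (1976); X. X. Nguyen and H. Zessin, Math. Nachr. \textbf{88}, 105 (1979).
\bibitem{Baddeley} A. Baddeley, J. M{\o}ller and A. G. Pakes, Ann. Inst. Statist. Math. \textbf{60}, 627 (2008).
\bibitem{Ginibre} J. Ginibre, Phys. Lett. A \textbf{24}, 223 (1967).
\bibitem{Dereudre} D. Dereudre and D. Flimmel, \emph{Non-hyperuniformity of Gibbs point processes with short-range interactions}, J. Appl. Probab. \textbf{61} (2024).
\bibitem{Frommer} F. Frommer and M. Hanke, \emph{(Non-)Hyperuniformity of second order statistics of point processes}, arXiv:2607.00587 (2026).
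\bibitem{Cho} M. Cho, B. Gabai, Y.-H. Lin, V. A. Rodriguez, J. Sandor and X. Yin, \emph{Bootstrapping the Ising model on the lattice}, arXiv:2206.12538 (2022).
\bibitem{Wertheim} M. S. Wertheim, Phys. Rev. Lett. \textbf{10}, 321 (1963); E. Thiele, J. Chem. Phys. \textbf{39}, 474 (1963); R. J. Baxter, Aust. J. Phys. \textbf{21}, 563 (1968).
\bibitem{Ruelle} D. Ruelle, \emph{Statistical Mechanics: Rigorous Results} (Benjamin, 1969); Commun. Math. Phys. \textbf{18}, 127 (1970); M. E. Fisher and J. L. Lebowitz, Commun. Math. Phys. \textbf{19}, 251 (1970).
\end{thebibliography}

\end{document}
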